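\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\begin{document}

\title{The sharp asymptotics of Hensley's problem for function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M_r(g)$ be the least $M$ such that, in every function field of characteristic zero and genus at most $g$, the quantity $(\nu+n)^r-a$ can be an $r$-th power for $n=0,\dots,M-1$ only if $a=0$ or $\nu$ and $a$ are constant. Shlapentokh and Vidaux bounded $M_r(g)$ linearly in $g$. We prove that $M_r(g)$ is asymptotic to $\log_r g$ when $r$ is odd, and to $2\log_r g$ when $r$ is even.

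For arbitrary sets of integers $n$ and $r\geq3$ we obtain the bound $4\log_r(g+1)+O_r(1)$. In characteristic $p$, we replace the condition $p\geq312g+169$ in B\"uchi's problem by a logarithmic one, which is optimal up to an additive constant.
\end{abstract}

\maketitle

AMS Subject Classification: 11D41, 11U05, 14G22, 14H05

\section{Introduction}

B\"uchi's Problem asks whether every long enough sequence of integer squares with second difference $2$ consists of squares of consecutive integers. Its interest comes from Hilbert's Tenth Problem (see \cite{Lipshitz}). The terms of such a sequence have the form $(\nu+n)^2-a$, and one wants to conclude that $a=0$. This formulation, due to Hensley, was extended to any exponent $r\geq2$ by Pasten \cite{Pasten}. Over a field of functions it reads as follows.

\medskip
\noindent\emph{If $a\neq0$ and $\nu,a$ are not both constant, for how many integers $n$ can $(\nu+n)^r-a$ be an $r$-th power?}
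\medskip

Vojta \cite{Vojta} gave a bound for $r=2$ over function fields of characteristic zero, and Pasten \cite{Pasten} gave one for all $r$ over polynomial rings. Shlapentokh and Vidaux \cite{SV} treated all $r$ over function fields of characteristic zero, with a bound linear in the genus $g$. For $r=2$ and characteristic $p\geq312g+169$, they showed that the only long sequences with $a\ne0$ are the sequences $(f+n)^{p^s+1}$ found by Pasten. These results were sharpened, and extended to other polynomials, by Pasten \cite{Pasten2}, Wang \cite{Wang}, An, Huang and Wang \cite{AHW}, and Pasten and Wang \cite{PW}. To our knowledge, all published bounds grow at least linearly with $g$.

In this paper we find the true growth for consecutive integers, including the leading constant. That constant depends only on the parity of $r$.

\begin{notation}
\begin{enumerate}
\item $K$ is a function field of genus $g$ over an algebraically closed field $F$. (In characteristic zero, closing the constant field changes nothing below.)
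\item $r\geq2$ is an integer not divisible by the characteristic. We put $e_r=1$ if $r$ is odd and $e_r=2$ if $r$ is even.
\item A pair $(\nu,a)\in K^2$ is \emph{non-trivial} if $a\neq0$ and $\nu,a$ are not both in $F$.
\item $M_r(g)$ is the least $M$ such that no function field of characteristic $0$ and genus at most $g$ has a non-trivial pair for which $(\nu+n)^r-a$ is an $r$-th power for $n=0,\dots,M-1$.
\end{enumerate}
\end{notation}

\begin{theorem}\label{main}
Let $\eps>0$ and let $N$ be large enough in terms of $r$ and $\eps$ only. If $K$ has characteristic $0$ and $(\nu,a)$ is non-trivial, then $(\nu+n)^r-a$ is an $r$-th power in $K$ for at most
$$
e_r\log_r(g+1)+\eps N
$$
integers $n$ with $0\leq n<N$.
\end{theorem}

\begin{corollary}\label{cor}
For every $r\geq2$ we have
$$
\lim_{g\to\infty}\frac{M_r(g)}{\log_r g}=
\begin{cases}1&\text{if $r$ is odd,}\\ 2&\text{if $r$ is even.}\end{cases}
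$$
\end{corollary}

Theorem \ref{main} gives the constant $e_r$ for all sets of positive density in an interval. We do not know whether the same constant holds for arbitrarily sparse sets. For those we prove a weaker bound, whose constant is still at most $4$ for every $r$.

\begin{theorem}\label{main2}
Let $r\geq3$. If $K$ has characteristic $0$ and $(\nu,a)$ is non-trivial, then the number of $c\in\Q$ such that $(\nu+c)^r-a$ is an $r$-th power in $K$ is at most
$$
\min\Bigl(r,\ \frac{3(r-1)}{r-2}\Bigr)\log_r(g+1)+O_r(1).
$$
\end{theorem}

\begin{theorem}\label{main3}
Let $K$ have characteristic $p>0$ and let $(\nu,a)$ be non-trivial.
\begin{enumerate}
\item Suppose that $25\leq M\leq p$ and $g\leq(M-24)2^{M/2-20}$. If $(\nu+n)^2-a$ is a square for $n=0,\dots,M-1$, then there are $f\in K$ and $s\geq1$ such that $(\nu+n)^2-a=(f+n)^{p^s+1}$ for all integers $n$.
\item If $r\geq3$, then $(\nu+c)^r-a$ is an $r$-th power for at most $(r+1)\log_r(g+1)+O_r(1)$ elements $c\in F$.
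\end{enumerate}
\end{theorem}

The hypothesis of Item (1) holds as soon as $p\geq M\geq2\log_2(g+1)+40$. For every $M\leq p$ its conclusion fails in some genus $g\leq M2^{M/2}$ (see Section \ref{SecMain}). Hence the conditions that Item (1) imposes on $M$ and on $p$ are optimal up to an additive constant.

To prove Theorem \ref{main} we reduce modulo a prime $\ell\equiv-1\pmod r$ somewhat smaller than $N$. At suitable points of the Berkovich skeleton of the curve, quotients of the $r$-th roots reduce to roots of unity. We show that the resulting vector of roots of unity has large entropy, which forces the height of $(\nu,a)$ to be exponentially large. The parity comes from the $r$ roots of $(\nu+X)^r-a$. They form a regular polygon, so at most two of them can lie in $\FF_\ell$ at the same time, and an odd polygon cannot be split into pairs.

The use of the Riemann--Hurwitz formula for these roots (Lemma \ref{RH}) follows Pasten \cite{Pasten2}. Lemma \ref{Runge} is a construction in the style of Runge's method. Revealing coordinates in a random order is a device of Radhakrishnan \cite{Radha}. The count of inflections in Section \ref{SecOther} is the classical Wronskian argument, as in \cite{BM}.

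\section{Technical preliminaries}

\begin{notation}\label{Not}
Let $(\nu,a)$ be non-trivial.
\begin{enumerate}
\item $\UU$ is the group of $r$-th roots of unity and $\xi$ is a generator.
\item $b$ is an $r$-th root of $a$, and $L=K(b)$ has genus $g_L$. Degrees of functions are computed in $L$.
\item The \emph{roots} are the functions $\alpha_j=\xi^jb-\nu$ for $j\in\Z/r\Z$, so that $(\nu+c)^r-a=\prod_j(c-\alpha_j)$.
\item $h=\sum_j\deg\alpha_j$, and $\Sigma$ is the set of zeros and poles of $b$.
\end{enumerate}
Each root is an affine combination of any two others, so at most one root is constant. Moreover $\deg b\leq h$ and $|\Sigma|\leq2h$.
\end{notation}

\begin{lemma}\label{RH}
Suppose that $(\nu+c)^r-a$ is an $r$-th power for $M$ constants $c$, and that $d\alpha_j\neq0$. Then
\begin{equation}\label{eqRH}
(1-1/r)M\deg\alpha_j-4h\ \leq\ 2g_L-2\ \leq\ [L:K](2g-2)+2(r-1)h.
\end{equation}
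In particular, if $\deg\alpha_j\geq h/(r+1)$ and $M\geq15r^2$, then $h\leq g$.
\end{lemma}

\begin{proof}
If $\alpha_j$ takes one of the $M$ values $c$ at $P\notin\Sigma$, then the other roots are finite and different from $c$ at $P$. Hence $r$ divides $\ord_P(\alpha_j-c)$. So the $M$ values have at most $M\deg\alpha_j/r+2h$ preimages, and Riemann--Hurwitz gives the first inequality. The second holds because $L/K$ is tame and unramified outside $\Sigma$. The last assertion follows from $[L:K]\le r$ and $15r^2\geq2(r+1)(4r+2)$.
\end{proof}

\begin{lemma}\label{Two}
Let $j,j',j''$ be distinct modulo $r$. In characteristic $0$, or in characteristic $\ell\equiv-1\pmod r$, the ratio $(\xi^j-\xi^{j''})/(\xi^{j'}-\xi^{j''})$ is not in the prime field. Hence, at a point $(\nu,b)$ of the affine plane with $b\neq0$, at most two roots lie in the prime field.
\end{lemma}

\begin{proof}
The automorphism $\xi\mapsto\xi^{-1}$ multiplies the ratio by $\xi^{j'-j}\ne1$.
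\end{proof}

\begin{lemma}\label{Runge}
Let $B\subset\Z$ be finite and let $\sigma\neq\sigma'$ be in $\UU^B$. There are positive integers $d,D$ and a polynomial $\varphi\in\Q(\xi)[\beta^{\pm1},u,(X_q)_{q\in B}]$ with the following property. Put $d_\sigma=2d$, $d_{\sigma'}=-d$, and $d_\tau=0$ for the other $\tau\in\UU^B$. Then, for each $\tau$, the substitution
\begin{equation}\label{branch}
X_q=\tau_q(u+q)\bigl(1-\beta^r/(u+q)^r\bigr)^{1/r}
\end{equation}
gives $\varphi=u^{d_\tau}\bigl(1+\sum_{t\geq1}p_{\tau,t}(\beta)u^{-t}\bigr)$, where $p_{\tau,t}\in\Z[\xi,1/D][\beta^{\pm1}]$ involves only exponents of absolute value at most $D+t$.
\end{lemma}

\begin{proof}
Let $Y$ be the projective complete intersection over $\Q(\xi)[\beta^{\pm1}]$ with affine equations $X_q^r=(u+q)^r-\beta^r$. It is finite and flat over the projective $u$-line. It is \'etale over $u=\infty$, whose preimage is the disjoint union of the sections $\infty_\tau$ given by \eqref{branch}.

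The geometric fibres of $Y$ are integral. By Kummer theory, it is enough to see that a non-empty product of polynomials $(u+q)^r-\beta^r$, with exponents not divisible by $r$, is not an $r$-th power. Take the largest $q$ that occurs, and the least element $\zeta\beta$ of $\UU\beta\cap(\beta+\Z)$. Then $\zeta\beta-q$ is a simple root of one of these polynomials and is not a root of the others.

For $d$ large, the sheaf $\mathcal O(\sum(d_\tau-1)\infty_\tau)$ therefore has no $H^1$ on any fibre, hence none on $Y$. So $\mathcal O(\sum d_\tau\infty_\tau)$ has a section $\varphi$ with leading term $u^{d_\tau}$ along each $\infty_\tau$. The assertion on $p_{\tau,t}$ holds because \eqref{branch} is $u$ times a power series in $1/u$ and $\beta/u$ over $\Z[\xi,1/r]$.
\end{proof}

\begin{lemma}\label{Spread}
Let $\calT$ be a random subset of a finite set $J$, with $\mathbb E|\calT|\leq R$ and $\PP(i\in\calT)\leq\eta$ for all $i$. Let $A\subset J$ be independent of $\calT$ and omit the elements of $J$ independently, each with probability at least $\eps$. Then
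$$
\PP(\calT\cap A=\emptyset\mid A)\geq\eps^{2R}/4
$$
outside an event of probability at most $32R\eta\eps^{-4R}$.
\end{lemma}

\begin{proof}
The variable $\PP(|\calT|\leq2R,\ \calT\cap A=\emptyset\mid A)$ has mean at least $\eps^{2R}/2$. Disjoint sets avoid $A$ independently, and a set of size at most $2R$ meets an independent copy of $\calT$ with probability at most $2R\eta$. So the variance is at most $2R\eta$, and we apply Chebyshev's inequality.
\end{proof}

We now recall the Slope Formula for skeleta (Baker, Payne and Rabinoff \cite[Section 3 and Theorem 5.15]{BPR}). Let $L$ be a function field over $\C_\ell$, let $v$ be the valuation of $\C_\ell$ with $v(\ell)=1$, and let $\Phi\subset L^*$ be finite. There is a connected metric graph $\Gamma$, with finitely many vertices and edges, having the following properties.
\begin{enumerate}
\item Each $z\in\Gamma$ is a valuation $v_z$ of $L$ extending $v$. For $\varphi\in L^*$, the function $v(\varphi)\colon z\mapsto v_z(\varphi)$ is continuous and piecewise affine with integer slopes, and takes rational values at vertices.
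\item Some edges are rays, one for each point $P$ which is a zero or pole of an element of $\Phi$. For $\varphi\in\Phi$, the slope of $v(\varphi)$ towards $P$ is $\ord_P\varphi$.
\item The residue field at a vertex $z$ is the function field of a smooth projective curve $C_z$ over $\overline\FF_\ell$. The edges leaving $z$ correspond to distinct points of $C_z$. If $\varphi$ is scaled so that $v_z(\varphi)=0$, the outgoing slope of $v(\varphi)$ along an edge is the order of the residue of $\varphi$ at the corresponding point. For $\varphi\in\Phi$, all zeros and poles of this residue correspond to edges.
\item Any point at rational distance from a vertex may be declared a vertex.
\end{enumerate}

Let $\Delta G(z)$ denote the sum of the outgoing slopes at $z$ of a piecewise affine function $G$. By (3), $\Delta v(\varphi)=0$ for $\varphi\in\Phi$. A prime will denote differentiation along edges. If $\chi$ is continuous and piecewise smooth, and far out on each ray either $\chi=0$ or $G$ is constant, integration by parts gives
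\begin{equation}\label{Green}
\sum_z\chi(z)\Delta G(z)=-\int_\Gamma\chi'G'.
\end{equation}

\section{Intermediate Theorem}

In this section we prove the following lower bound for the height.

\begin{theorem}\label{Inter}
Let $K$ have characteristic $0$ and let $(\nu,a)$ be non-trivial. Suppose that $(\nu+n)^r-a=x_n^r$, with $x_n\in K$, for all $n$ in a set $\calN\subset\{0,\dots,N-1\}$. If $0<\eps<1/10$ and $N$ is large enough in terms of $r$ and $\eps$, then
$$
\log_rh\geq|\calN|/e_r-9\eps N.
$$
\end{theorem}

\subsection{The three cases}

Let $k\geq1/\eps$ be an integer depending only on $r$ and $\eps$, to be fixed in Section \ref{SecEnd}. Apply Lemma \ref{Runge} to all $B\subset\{0,\dots,k-1\}$ and all $\sigma\neq\sigma'$, with a common value of $D$, and put $\kappa=1/(10(D+1))$. For $N$ large, the prime number theorem for progressions gives a prime
$$
\ell\equiv-1\pmod r,\qquad(1-\eps)N\leq k\ell\leq N,\qquad\ell>\max(k,D).
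$$
Implied constants depend only on $r$ and $\eps$, and $\ell$ is taken large with respect to all of them. Entropy, denoted by $\HH$, is taken in base $r$.

For $0\leq i<\ell$, the \emph{window} $W_i$ is the set of elements of $\calN$ of the form $i+q\ell$ with $0\leq q<k$. Put $k_i=|W_i|$ and $M_0=\sum k_i\geq|\calN|-\eps N$. It is enough to prove
\begin{equation}\label{goal}
\log_rh\geq M_0/e_r-8\eps k\ell.
\end{equation}

Our data are defined over a finitely generated field, which embeds in $\C_\ell$. So we may assume $F=\C_\ell$. Let $\Phi$ consist of the non-zero functions among $b$, the $\alpha_j-n$ with $0\leq n<k\ell$, and the finitely many functions $\varphi$ of Section \ref{SecNear}. We set $v(0)=+\infty$ and write $t_+=\max(t,0)$. Define on $\Gamma$
\begin{gather*}
s_{j,i}=\min\bigl(1,v(\alpha_j-i)_+\bigr),\qquad S_i=\max_js_{j,i},\\
\lambda=\min_{j\neq j'}\Bigl(v(b)+(-v(\alpha_j))_++(-v(\alpha_{j'}))_+\Bigr).
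\end{gather*}
We subdivide $\Gamma$ so that these functions, and the $(-v(\alpha_j))_+$, are affine on each edge.

Let $\mu_j=\Delta(-v(\alpha_j))_+$ and $\mu=\sum_j\mu_j$. By the Slope Formula, $\mu_j(z)$ is the degree of the residue of $\alpha_j$ if $\alpha_j$ is integral at $z$, and is $0$ otherwise. The total mass of $\mu_j$ is the sum of the slopes of $(-v(\alpha_j))_+$ on the rays, namely $\deg\alpha_j$. Therefore
\begin{equation}\label{supp}
\text{$\mu$ is supported on at most $h$ vertices.}
\end{equation}
The Slope Formula also gives
\begin{equation}\label{Deltas}
\Delta s_{j,i}=\mu_j-\mu^*_{j,i},
\end{equation}
where $\mu_j$ is supported on $\{s_{j,i}=0\}$ and $\mu^*_{j,i}\geq0$ is supported on $\{s_{j,i}=1\}$.

Since $\alpha_j-\alpha_{j'}$ is $b$ times an $\ell$-adic unit, we have $\lambda\geq0$, and $\lambda=v(b)_+$ wherever some root is integral. As $\lambda$ is a minimum of functions with Laplacian at most $\mu$, we have $\Delta\lambda\leq\mu$. Put $m(t)=\mu\{\lambda\leq t\}$. Equation \eqref{Green} with $\chi=(t-\lambda)_+$ and $G=\lambda$ gives
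\begin{equation}\label{energy}
\int_{\lambda\leq t}\lambda'^2\leq t\,m(t).
\end{equation}

Choose $T\in\{2,4,8,\dots\}$ maximizing $m(T)/T$, and put $m=m(T)>0$. Then $m(2T)\leq2m$, and $m(T/2)\leq m/2$ if $T\geq4$. Hence one of the following holds:
\begin{itemize}
\item[(I)] $T=2$ and $\mu\{\lambda\leq1-\kappa\}\geq m/3$;
\item[(II)] $T=2$ and $\mu\{1-\kappa\leq\lambda\leq1+\kappa\}\geq m/3$;
\item[(III)] $\mu\{1+\kappa T/2\leq\lambda\leq T\}\geq m/3$.
\end{itemize}

\subsection{Cases II and III}\label{SecNear}

Define an interval $I$ and numbers $s_1<s_2<\min I$ by
\begin{align*}
I&=[1-2\kappa,1+2\kappa],&s_1&=0,&s_2&=1/2&&\text{in Case II},\\
I&=[1+\kappa T/4,2T],&s_1&=1,&s_2&=1+\kappa T/8&&\text{in Case III}.
\end{align*}
Let $\psi\colon\Gamma\to[0,1]$ be a continuous piecewise affine function of $\lambda$ which equals $1$ on the range of $\lambda$ defining the case, vanishes where $\lambda\notin I$, and satisfies $|\psi'|=O(|\lambda'|/T)$.

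Let $n\in\bigcup W_i$. On the open set where $v(\alpha_0-n)<v(b)$, we have $v(\nu+n)=v(\alpha_0-n)$, and $x_n/(\nu+n)$ reduces to a root of unity. We call this locally constant element of $\UU$ the \emph{$n$-th label}. All labels are defined at points where $\mu_0>0$ and $\lambda>0$. Let $\calA$ be the image of the measure $\psi^2\mu_0$ under the vector of all labels. Since $\mu=r\mu_0$ where $\lambda>0$, the mass of $\calA$ lies between $m/(3r)$ and $2m$. By \eqref{supp}, the entropy of $\calA$, once normalized, is at most $\log_rh$.

Call $i$ \emph{good} if
$$
\int_{s_{0,i}>0,\ \lambda\leq2T}\lambda'^2\leq Tm\ell^{-1/2}.
$$
The sets $\{s_{0,i}>0\}$ are disjoint, so by \eqref{energy} all but $4\sqrt\ell$ indices are good. A \emph{block} is a non-empty good window $B=W_i$ in Case II, and a singleton $B=\{n\}$ in a good window in Case III. Fix a block. Put $n_0=i$ in Case II and $n_0=n$ in Case III, and let $s=v(\alpha_0-n_0)$. We write a vector of labels as $(\tau,o)$, where $\tau\in\UU^B$ and $o$ lists the labels outside $B$.

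\begin{lemma}\label{Near}
Let $c_0=2$ in Case II and $c_0=1$ in Case III. For all $\sigma,\sigma'\in\UU^B$,
$$
\sum_o\bigl(\calA(\sigma',o)-c_0\calA(\sigma,o)\bigr)_+=O(m\ell^{-1/4}).
$$
\end{lemma}

\begin{proof}
We may assume $\sigma\ne\sigma'$. Since the window is good,
$$
E_\psi:=\int_{s>0}\psi'^2=O(mT^{-1}\ell^{-1/2}).
$$

\emph{Step 1: transport of $\calA$.} On a closed segment where $s$ is affine and non-constant, we have $v(\alpha_0-n')=\min(s,v(n_0-n'))$ for every $n'$. So all labels are defined at those of its points where $0\leq s\leq s_2$ and $\lambda\in I$. For $t\in(0,s_2)$ which is not the value of $s$ at a vertex, let $\calA_t(\tau,o)$ be the sum of $\psi^2|s'|$ over the points with $s=t$ and labels $(\tau,o)$.

At a point where $s=0$, the positive outgoing slopes of $s$ add up to $\mu_0$. Since $\Delta s=0$, integration by parts for each vector of labels gives
$$
\|\calA_t-\calA\|_1\leq\int_{0<s<s_2}|(\psi^2)'s'|\leq2\sqrt{E_sE_\psi},
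\qquad\text{where }E_s=\int_{0<s<s_2}\psi^2s'^2.
$$
Now $E_s=\int_0^{s_2}\|\calA_t\|_1\,dt\leq s_2(2m+2\sqrt{E_sE_\psi})$. Hence
\begin{equation}\label{transport}
E_s=O(Tm)\qquad\text{and}\qquad\|\calA_t-\calA\|_1=O(m\ell^{-1/4}).
\end{equation}

\emph{Step 2: an auxiliary function.} Let $U=\{s>s_1,\ \lambda\in I\}$ and $V=U\cap\{s<s_2\}$. The labels outside $B$ are defined on $U$, and all labels are defined on $V$. We construct $\varphi\in L$ such that $-v(\varphi)\leq O(T)$ on $U$, and
\begin{equation}\label{vphi}
v(\varphi)=d_\tau(s-\lambda_*)\quad\text{at the points of $V$ with labels $(\tau,o)$}.
\end{equation}
Here $\lambda_*=1$ in Case II and $\lambda_*=\lambda$ in Case III. The integers $d_\tau$ are bounded, $d_\sigma=-c_0d_{\sigma'}>0$, and the other $d_\tau$ vanish.

In Case II, evaluate the polynomial of Lemma \ref{Runge} at $u=(\nu+i)/\ell$, $\beta=b/\ell$ and $X_q=x_{i+q\ell}/\ell$. On $U$ we have $v(u),v(X_q)\geq-1$ and $|v(\beta)|\leq2\kappa$, which gives the upper bound. On $V$ we have $v(u)=s-1<-1/2$, so the series \eqref{branch} converges to $X_q$. Moreover
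$$
v(p_{\tau,t}(\beta)u^{-t})\geq t/2-2\kappa(D+t)>0,
$$
which proves \eqref{vphi}.

In Case III, take
$$
\varphi=\frac{x_n-\sigma'(\nu+n)}{x_n-\sigma(\nu+n)}.
$$
On $U$, the $r$ functions $x_n-\zeta(\nu+n)$ with $\zeta\in\UU$ are integral, and their product $-a$ has valuation $r\lambda\le2rT$. On $V$, those with $\zeta\neq\tau$ have valuation $s$. This gives both properties, with $d_\sigma=r$.

\emph{Step 3: the argument principle.} Put $G=(CT-v(\varphi))_+$, with $C=O(1)$ so large that $G>0$ on $V$. Then $\Delta G\geq0$, and $G=O(T)$ on $U$. Let $\chi=\min\bigl(1,(s-s_1)_+/(s_2-s_1)\bigr)$. Apply \eqref{Green} with the test function $(\psi\chi)^2G$. The Cauchy--Schwarz inequality and \eqref{transport} give
\begin{equation}\label{Cacc}
\int(\psi\chi)^2G'^2\leq4\int G^2\bigl((\psi\chi)'\bigr)^2=O(Tm).
\end{equation}
Let $U_o$ be the part of $U$ where the labels outside $B$ equal $o$. The function equal to $\psi^2\chi$ on $U_o$ and to $0$ elsewhere is continuous, so \eqref{Green} gives
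$$
0\leq-\int_{U_o}\psi^2\chi'G'-2\int_{U_o}\psi\chi\psi'G'.
$$
By \eqref{Cacc} and the bound on $E_\psi$, the absolute values of the second terms add up over $o$ to $O(m\ell^{-1/4})$. By \eqref{vphi}, the first term equals
$$
\frac1{s_2-s_1}\int_{s_1}^{s_2}\sum_\tau d_\tau\calA_t(\tau,o)\,dt+O\Bigl(\frac1T\int_{V\cap U_o}\psi^2|s'\lambda'|\Bigr).
$$
These error terms also add up to $O(m\ell^{-1/4})$, because $E_s=O(Tm)$ and the window is good. We conclude by \eqref{transport}.
\end{proof}

Averaging over $\sigma$ in Lemma \ref{Near}, we obtain
$$
\sum_o\max_\tau\calA(\tau,o)\leq\bigl(c_0r^{-|B|}+O(\ell^{-1/4})\bigr)\|\calA\|_1.
$$
By Jensen's inequality, the entropy of the labels in $B$ given all other labels is at least $|B|-\log_rc_0-O(\ell^{-1/4})$. The blocks are disjoint, so the chain rule yields
$$
\log_rh\geq M_0-\ell-O(\ell^{3/4}).
$$
Since $\eps k\geq1$, this proves \eqref{goal} in Cases II and III.

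\subsection{Case I: descents}

From now on we are in Case I. Let $Z_i=\{S_i=1\}$. For $W_i\neq\emptyset$, put $n_i=\min W_i$ and $Q_i=r^{k_i-1}$. Outside $Z_i$, each $(\alpha_j-n)/(\alpha_j-n_i)$ with $n\in W_i$ has residue $1$. Hence the residues of the $x_n/x_{n_i}$ define a locally constant map
$$
Y_i\colon\Gamma\setminus Z_i\longrightarrow\UU^{k_i-1}.
$$
For an empty window we let $Y_i$ be constant.

Cut each ray at a vertex beyond which $\min(\lambda,2)$ and all $s_{j,i}$ are constant. We use the usual random walk on the resulting finite network (see \cite[Chapter 2]{LP}). An edge $e$ has conductance $c(e)$, the inverse of its length. The walk leaves $z$ along $e$ with probability $c(e)/c(z)$, where $c(z)$ is the sum of the conductances at $z$. If $G$ is affine on edges, its expected increment in one step from $z$ is $\Delta G(z)/c(z)$.

The \emph{weight} of a path is the product of the $c(e)$ over its edges, divided by the product of the $c(z)$ over its inner vertices. It is invariant under reversal. It equals the conductance of the first edge times the probability that the walk follows the rest of the path.

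An \emph{$i$-descent} is a path which starts where $S_i=0$, ends in $Z_i$, and has $0<S_i<1$ at its inner vertices. If $e$ leaves a vertex $z$ with $S_i(z)=0$, let $\omega_i(e)$ be the slope of $\sum_js_{j,i}$ along $e$. By \eqref{Deltas}, the $\omega_i(e)$ at $z$ add up to $\mu(z)$.

\begin{lemma}\label{Desc}
There are numbers $\rho_i(e)\geq0$ with $\sum_{i,e}\rho_i(e)\leq m$ such that the following hold. In Items (1) and (2), $e$ leaves a vertex $z$ with $S_i(z)=0$.
\begin{enumerate}
\item The $i$-descents starting with $e$ have total weight at least $\omega_i(e)/r$.
\item If $S_{i'}(z)=0$, those among them which meet $Z_{i'}$ have total weight at most $\omega_{i'}(e)+\rho_i(e)$.
\item The total weight, over all $i$, of the $i$-descents from $\{\lambda\leq1-\kappa\}$ to $\{\lambda\geq1\}$ is at most $rm/\kappa^2$.
\item Suppose $W_i\ne\emptyset$, and attach to each vertex $y$ a set $\calL(y)\subset\UU^{k_i-1}$ of size at most $Q_i/\Lambda$. The $i$-descents whose start $z$ and end $y$ satisfy $\lambda(y)<1$ and $Y_i(z)\in\calL(y)$ have total weight at most $10rm/\Lambda$.
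\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $z_1$ be the other end of $e$. By \eqref{Deltas}, the walk from $z_1$ reaches $\{s_{j,i}=1\}$ before $\{s_{j,i}=0\}$ with probability $s_{j,i}(z_1)$. In that event it reaches $Z_i$ before $\{S_i=0\}$. So the total weight is at least the slope of $s_{j,i}$ along $e$, for every $j$.

(2) Stop the walk from $z_1$ when $S_i\in\{0,1\}$. Let $\rho_i(e)$ be $c(e)$ times the expected sum of $\mu(y)/c(y)$ over the positions $y$ of the walk before it stops. The function $\sum_js_{j,i'}$ is non-negative, is at least $1$ on $Z_{i'}$, equals $\omega_{i'}(e)/c(e)$ at $z_1$, and has Laplacian at most $\mu$. Item (2) follows by optional stopping.

Reversing paths, we find
$$
\sum_e\rho_i(e)=\sum_{0<S_i(y)<1}\mu(y)\,\PP_y(\text{the walk stops in }\{S_i=0\})\leq\mu\{S_i>0\}.
$$
Suppose $\mu(y)>0$ and $S_i(y)>0$. Then at $y$ one root has residue $i$ and another has non-constant residue, so $\lambda(y)=0$. No second root has constant residue, since otherwise all of them would. Thus $y$ determines $i$, and $\sum_{i,e}\rho_i(e)\leq m$.

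(3) Let $\Gamma_i$ be the network formed by the edges on which $S_i$ is not identically $0$. Each descent in question contains a subpath in $\Gamma_i$ from $\{\lambda\leq1-\kappa\}$ to $\{\lambda\geq1\}$ with no inner vertex in either set. The descents extending a given subpath have total weight at most its weight, since both extensions are stopped walks. The total weight of these subpaths is the effective conductance between the two sets in $\Gamma_i$. By Dirichlet's principle it is at most $\kappa^{-2}\int_{\Gamma_i\cap\{\lambda\leq1\}}\lambda'^2$. Each edge lies in at most $r$ of the $\Gamma_i$, and we conclude by \eqref{energy}.

(4) Let $y$ be the end of an $i$-descent, with $\lambda(y)<1$. Exactly one $j$ has $s_{j,i}(y)=1$. The residue $u$ of $(\alpha_j-i)/\ell$ at $y$ has a pole at the last edge of the descent, and $\deg u=\mu^*_{j,i}(y)$. A reversed descent reaches $\{s_{j,i}=0\}$ before returning to $\{s_{j,i}=1\}$. As in (1), the descents with a given last edge therefore have total weight at most the order of the pole of $u$ at that edge.

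Write $n=i+q\ell$ for $n\in W_i$, and $n_i=i+q_0\ell$. The residue of $x_n/x_{n_i}$ at $y$ is an $r$-th root of $(u-q)/(u-q_0)$. These roots generate an extension of $\overline\FF_\ell(u)$ of degree $Q_i$. In it, $u=\infty$ splits into $Q_i$ places, distinguished by the values of the roots. The place under the last edge of a descent records the value of $Y_i$ on that edge, which is $Y_i(z)$. So the descents ending at $y$ with a given value of $Y_i(z)$ have total weight at most $\mu^*_{j,i}(y)/Q_i$.

It remains to show that $\mu^*_{j,i}\{\lambda<1\}\leq10m$. Put $s=s_{j,i}$, $\chi=\min(1,(2-\lambda)_+)$ and $E=\int\chi^2s'^2$. By \eqref{energy}, $\int\chi'^2\leq2m$. Equation \eqref{Green} for $G=s$ with the test function $\chi^2(1-s)$ gives $E\leq m+2\sqrt{2mE}$, so $E<10m$. With the test function $\chi^2$ it gives $\sum\chi^2\mu^*_{j,i}\leq m+2\sqrt{2mE}<10m$.
\end{proof}

\subsection{Case I: the parity of $r$}

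Let $z$ be a vertex with $\mu(z)>0$ and $S_i(z)=0$, and let $e$ be an edge at $z$ with $\omega_i(e)>0$. A \emph{partner} of $i$ on $e$ is an index $i'\neq i$ with $S_{i'}(z)=0$ and $\omega_{i'}(e)>0$. By Lemma \ref{Two} there is at most one. Given $0<\eta<1$, consider the following conditions on $(z,i)$, where $e$ runs over the edges at $z$:
\begin{itemize}
\item[(a)] $\sum_e\min(\omega_i(e),\omega_{i'}(e))\leq\eta\mu(z)$ for every $i'\neq i$ with $S_{i'}(z)=0$;
\item[(b)] the sum of $\omega_i(e)$ over the edges on which $i$ has no partner is at least $\eta\mu(z)/(2r^3)$.
\end{itemize}

\begin{lemma}\label{Odd}
Let $r$ be odd and $\ell>2r^2/\eta$. For each $z$ with $\mu(z)>0$, all but $O_{r,\eta}(1)$ of the indices $i$ with $S_i(z)=0$ satisfy \emph{(a)} or \emph{(b)}.
\end{lemma}

\begin{proof}
If $v_z(b)>0$, all roots have the same residue. If $v_z(b)<0$, only one root is integral. In both cases there are no partners. So assume $v_z(b)=0$. The residues of $\nu$ and $b$ then map $C_z$, with some degree $t$, onto an irreducible plane curve $\mathcal D$ of degree $d$, which is not the line $b=0$. We have $td\leq\mu(z)\leq rtd$. We regard the roots as linear functions on the affine plane.

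Suppose $d\geq2r^2/\eta$. The sum in (a) is $t$ times the sum of the multiplicities of $\mathcal D$ at the points where one root equals $i$ and another equals $i'$. There are at most $r^2$ such points. If (a) fails, one of them has multiplicity $m_P>\eta d/r^2\geq2$. Since $\sum m_P(m_P-1)\leq d^2$, at most $2r^4/\eta^2$ points have such a large multiplicity. Each of them accounts for at most two indices $i$.

Now suppose $d<2r^2/\eta$. Call a point of $\mathcal D$ \emph{$i$-simple} if some root which is non-constant on $\mathcal D$ takes the value $i$ there, and no other non-constant root takes a value in $\FF_\ell$. The edges above such a point have no partner, and contribute at least $t\geq\mu(z)/(rd)$ to the sum in (b). So it is enough to find an $i$-simple point for all but boundedly many $i$. Note that a non-constant root omits at most $d$ values on the affine curve $\mathcal D$.

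If some root is constant, then $\mathcal D$ is a line. By the first assertion of Lemma \ref{Two}, two given non-constant roots both lie in $\FF_\ell$ at no more than one of its points, and we are done. So assume that no root is constant.

For $j\neq j'$, let $\mathrm{Fr}_{jj'}$ be the bijection of the plane which raises the coordinates $\alpha_j,\alpha_{j'}$ to the $\ell$-th power. Call the pair $\{j,j'\}$ \emph{real} if $\mathrm{Fr}_{jj'}$ preserves $\mathcal D$. If the pair is not real, then by B\'ezout's theorem at most $d^2$ points of $\mathcal D$ have $\alpha_j,\alpha_{j'}\in\FF_\ell$. So we are done if some $j$ belongs to no real pair.

Otherwise, as $r$ is odd, two real pairs share an index. After multiplying $b$ by a root of unity, we may assume this index is $0$. From $\alpha_j=\alpha_0+(\xi^j-1)b$ and $\xi^\ell=\xi^{-1}$ we compute
$$
\mathrm{Fr}_{jj'}(\alpha_0,b)=\bigl(\alpha_0^\ell-(1-\xi^{-j})(1-\xi^{-j'})b^\ell,\ -\xi^{-j-j'}b^\ell\bigr).
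$$
The quotient of two such maps is linear, of the form $(\alpha_0,b)\mapsto(\alpha_0+\gamma b,\zeta b)$. Our two real pairs give a map of this form preserving $\mathcal D$, with $\gamma=0$ and $\zeta\neq1$.

A real pair not containing $0$ would give another such map with $\gamma\neq0$. The commutator of the two would have $\zeta=1$ and $\gamma\neq0$. Its orbits outside $b=0$ consist of $\ell>d$ collinear points, so $\mathcal D$ would be a line on which $b$ is a non-zero constant. This is impossible, since the first map does not preserve such a line.

Hence the real pairs are exactly the pairs $\{0,j\}$, and $\mathcal D$ is invariant under $(\alpha_0,b)\mapsto(\alpha_0,\xi b)$. For all but $2d$ values of $i$, the curve has a point with $\alpha_0=i$ and $b\neq0$. At this point, for $j\ne0$, we have $\alpha_j\in\FF_\ell$ if and only if $b^{\ell-1}=-\xi^j$. Replacing $b$ by $\xi b$ multiplies $b^{\ell-1}$ by $\xi^{-2}$, which generates $\UU$. So we can arrange that $b^{\ell-1}$ is either $-1$ or outside $-\UU$. The point is then $i$-simple.
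\end{proof}

\subsection{Case I: the entropy estimate}\label{SecEnd}

We saw in the proof of Lemma \ref{Desc} that a vertex $z$ with $\mu(z)>0$ has $S_i(z)>0$ for at most one $i$. By averaging, we can discard $\lceil\eps\ell\rceil$ indices so that, if $J$ is the set of remaining indices, then
$$
\Omega=\{z:\ \mu(z)>0,\ \lambda(z)\leq1-\kappa,\ S_i(z)=0\text{ for all }i\in J\}
$$
satisfies $\mu(\Omega)\geq\eps m/3$. Let $\pi$ be the probability measure on $\Omega$ proportional to $\mu$. For $A\subset J$, write $Y_A=(Y_i)_{i\in A}$, a random variable on $(\Omega,\pi)$.

Let $(t_i)_{i\in J}$ be independent and uniform in $[0,1]$, and put $A_i=\{i'\in J:t_{i'}<t_i\}$. By \eqref{supp} and the chain rule, almost surely
\begin{equation}\label{chain}
\log_rh\geq\HH(Y_J)=\sum_{i\in J}\HH(Y_i\mid Y_{A_i}).
\end{equation}

Put $R(\delta)=1+3r/(\delta\eps^2)$, and define successively
$$
\eta=\frac{\eps^{4R(1)+1}}{64rR(1)},\qquad
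\delta_0=\frac\eta{2r^3},\qquad
\theta=\frac{\delta_0\,\eps^{2R(\delta_0)}}{8r},\qquad
\Lambda=\frac{30r}{\eps^2\theta}.
$$
These numbers depend only on $r$ and $\eps$. We fix $k$ so that $1+\log_r\Lambda\leq\eps k$.

Say that $z\in\Omega$ is \emph{$(i,A)$-free} if the $i$-descents from $z$ which end in $\{\lambda<1\}$ and avoid every $Z_{i'}$ with $i'\in A$ have total weight at least $\theta\mu(z)$.

\begin{lemma}\label{Ent}
For $i\in J$ and $A\subset J\setminus\{i\}$,
$$
\HH(Y_i\mid Y_A)\geq k_i\,\pi\{z\text{ is $(i,A)$-free}\}-2\eps k.
$$
\end{lemma}

\begin{proof}
We may assume $k_i>\eps k$, so that $Q_i>\Lambda$. For each value $o$ of $Y_A$, let $\calL(o)$ be the set of values of $Y_i$ whose conditional probability exceeds $\Lambda/Q_i$. It has at most $Q_i/\Lambda$ elements. If a descent from $z$ to $y$ avoids the $Z_{i'}$ with $i'\in A$, then $Y_A(z)=Y_A(y)$. So $\calL(Y_A(z))$ depends only on $y$. By Lemma \ref{Desc} (4), the free points $z$ with $Y_i(z)\in\calL(Y_A(z))$ have $\pi$-measure at most
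$$
\frac{10rm}{\Lambda\theta\mu(\Omega)}\leq\eps.
$$
At every other free point, the conditional probability of $Y_i(z)$ is at most $\Lambda/Q_i\leq r^{-(k_i-\eps k)}$. The lemma follows.
\end{proof}

Call a pair $(z,i)\in\Omega\times J$ \emph{regular} if it satisfies these three conditions:
\begin{itemize}
\item the sum of $\rho_i(e)$ over the edges at $z$ is at most $3\mu(z)/(\eps^2\ell)$;
\item the $i$-descents from $z$ ending in $\{\lambda\geq1\}$ have total weight at most $\mu(z)/\sqrt\ell$;
\item if $r$ is odd, then (a) or (b) holds.
\end{itemize}
By Lemmas \ref{Desc} and \ref{Odd} and Markov's inequality,
\begin{equation}\label{irreg}
\sum_{i\in J}\pi\{z:(z,i)\text{ is not regular}\}\leq\eps\ell+O(\sqrt\ell)\leq2\eps\ell.
\end{equation}

\begin{lemma}\label{Free}
If $(z,i)$ is regular, then $z$ is $(i,A_i)$-free with probability at least $1/e_r-2\eps$.
\end{lemma}

\begin{proof}
We choose a set $\calE$ of edges at $z$ with $\sum_{e\in\calE}\omega_i(e)\geq\delta\mu(z)$, as follows.
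\begin{enumerate}
\item If (a) holds, take all edges, and $\delta=1$.
\item If (a) fails and (b) holds, take the edges without a partner, and $\delta=\delta_0$.
\item Otherwise $r$ is even, and some index $i^*$ violates (a). Take the edges with partner $i^*$, and $\delta=\delta_0$.
\end{enumerate}
Pick $e\in\calE$ with probability proportional to $\omega_i(e)$. Then pick an $i$-descent starting with $e$, with probability proportional to its weight. By Lemma \ref{Desc} (1), the probability of a set of descents is at most $r/(\delta\mu(z))$ times its weight.

Let $\calT$ be the set of $i'\in J\setminus\{i\}$ such that the descent meets $Z_{i'}$. In the third case, remove $i^*$ from $\calT$. Lemma \ref{Desc} (2) and regularity give
$$
\PP(i'\in\calT)\leq\frac r{\delta\mu(z)}\sum_{e\in\calE}\min(\omega_i(e),\omega_{i'}(e))+\frac{3r}{\delta\eps^2\ell}.
$$
Thus $\PP(i'\in\calT)$ is at most $2r\eta$ in the first case, and is $O(1/\ell)$ in the other two. The last term alone bounds the probability that $i'$ lies in $\calT$ without being the partner on $e$. Hence $\mathbb E|\calT|\leq R(\delta)$.

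Apply Lemma \ref{Spread} conditionally on $t_i$, when $t_i\leq1-\eps$. Outside an event of probability $2\eps$, the descents with $\calT\cap A_i=\emptyset$ have total weight at least
$$
\frac{\delta\mu(z)}r\cdot\frac{\eps^{2R(\delta)}}4\geq2\theta\mu(z).
$$
Removing those which end in $\{\lambda\geq1\}$ leaves at least $\theta\mu(z)$. This settles the first two cases. In the third we also need $i^*\notin A_i$, which has probability at least $1/2$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{Inter}]
Take expectations in \eqref{chain}. By Lemmas \ref{Ent} and \ref{Free} and Equation \eqref{irreg},
$$
\log_rh\geq\Bigl(\frac1{e_r}-2\eps\Bigr)\sum_{i\in J}k_i-2\eps k\ell-2\eps k\ell\geq\frac{M_0}{e_r}-8\eps k\ell,
$$
since at most $2\eps\ell$ indices were discarded. This is \eqref{goal}.
\end{proof}

\section{Proof of Theorem \ref{main} and Corollary \ref{cor}}\label{SecMain}

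Let $\calN$ be the set of integers counted in Theorem \ref{main}. As $N$ is large, we may assume $|\calN|\geq15r^2$. Lemma \ref{RH}, applied to a root of largest degree, gives $h\leq g$. Theorem \ref{Inter}, with $\eps$ replaced by $\min(\eps,1)/18$, now proves Theorem \ref{main}.

Taking $\calN=\{0,\dots,N-1\}$ gives $M_r(g)\leq(e_r+o(1))\log_rg$. For the opposite inequality, let $\nu=-(M-1)/2$ and let $a$ be transcendental over $F$. For $0\leq n<M$, the constants $(\nu+n)^r$ take $M'=\lceil M/e_r\rceil$ distinct values. Adjoin to $F(a)$ an $r$-th root of each $(\nu+n)^r-a$. The extension has degree $r^{M'}$, and has $M'+1$ branch points, each of index $r$. Its genus satisfies
$$
2g-2=r^{M'}\bigl((M'+1)(1-1/r)-2\bigr),
$$
so $g\leq M'r^{M'}$. Hence $M_r(g)\geq(e_r-o(1))\log_rg$, and Corollary \ref{cor} is proved.\qed

\medskip
For $r=2$ the same construction works in odd characteristic $p\geq M$, and gives $g\leq M2^{M/2}$. Since $\nu$ is constant, the sequence is not of the form $(f+n)^{p^s+1}$. For $M=p$ it consists of squares for every integer $n$. This proves the optimality claimed after Theorem \ref{main3}.

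\section{Proof of Theorems \ref{main2} and \ref{main3}}\label{SecOther}

In this section the characteristic is arbitrary, $c_1,\dots,c_M\in F$ are distinct, and $x_i^r=(\nu+c_i)^r-a$. Replacing $K$ and $L$ by $F(\nu,b,x_1,\dots,x_M)$ does not increase $h$, and keeps non-zero differentials non-zero. So in proving a lower bound for $h$ we may assume
\begin{equation}\label{gen}
L=F(\nu,b,x_1,\dots,x_M).
\end{equation}

\begin{lemma}\label{Hodge}
If \eqref{gen} holds and $h\leq r^{M-1}$, then $2g_L-2\leq h\bigl((1-1/r)\log_rh+4\bigr)$.
\end{lemma}

\begin{proof}
At most one $x_i$ is zero, and we discard it. Let $C_i$ be the curve with function field $F(\nu,b,x_1,\dots,x_i)$. Let $g_i$ be its genus and $h_i$ the value of $h$ on it. Let $p_i\leq h_i$ be the number of its points at which some root has a pole, and put $\gamma_i=(2g_i-2+p_i)/h_i$.

The degree $t=h_{i+1}/h_i$ divides $r$. The function $x_{i+1}^t$ is defined on $C_i$, where it has at most $th_i/r$ zeros. By Riemann--Hurwitz and the concavity of the logarithm,
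\begin{equation}\label{step}
\gamma_{i+1}-\gamma_i\leq(t-1)/r\leq(1-1/r)\log_rt.
\end{equation}

Now let $i$ be least with $h_i\leq r^i$, so that $i\leq\log_rh_i+1$. Let $S$ be the projective $(\nu,b)$-plane blown up at the $r$ base points of the pencils $\alpha_j=\text{constant}$. These points lie at infinity, so $K_S$ has negative degree on $C_i$. The divisor $P=\sum_j\alpha_j^*(\infty)$ is nef, with $P^2=r(r-1)$, and has degree $h_i$ on $C_i$. The divisors $\sum_j\alpha_j^*(c)$ for $c\in F$ are reduced, equivalent to $P$, and without common components.

Let $X$ be the normalization of $S$ in the extension obtained by taking $r$-th roots of $\prod_j(c-\alpha_j)$ for $c=c_1,\dots,c_i$. It has degree $r^i$ over $S$, and $C_i$ is birational to a curve $\mathcal D$ on $X$. We use Mumford's intersection pairing on $X$. The ramification formula and the Hodge index theorem give
$$
K_X\cdot\mathcal D\leq\bigl((1-1/r)i+1\bigr)h_i,\qquad\mathcal D^2\leq h_i^2/r^i\leq h_i.
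$$
Moreover $2g_i-2\leq(K_X+\mathcal D)\cdot\mathcal D$. This follows from adjunction on the minimal resolution, where the pullbacks of $K_X$ and $\mathcal D$ exceed the canonical divisor and the strict transform by effective exceptional divisors. Hence $\gamma_i\leq(1-1/r)\log_rh_i+4$, and we conclude by \eqref{step}.
\end{proof}

Combining Lemma \ref{Hodge} with the first inequality in \eqref{eqRH}, we obtain the following. If $d\alpha_j\neq0$ and $\deg\alpha_j\geq h/t$ for some $t\geq1$, then
\begin{equation}\label{height}
\log_rh\geq M/t-16.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main2}]
We may assume $M\geq15r^2$, so that $h\leq g$. Equation \eqref{height} with $t=r$ gives the bound with constant $r$. For the other constant, by Lemma \ref{Hodge} it is enough to prove
\begin{equation}\label{flex}
3(2g_L-2)\geq(1-2/r)Mh-O_r(h).
\end{equation}
For a point $P$ of the curve, let $m_P$ be the sum of the $(\ord_P(\alpha_j-c_i))_+$ over all $i$ and all non-constant roots. Then $\sum_Pm_P=Mh$. For $P\notin\Sigma$, each term of $m_P$ is divisible by $r$, and by Lemma \ref{Two} at most two are non-zero.

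Suppose first that $1,\nu,b$ are linearly independent. Let $0<a_1<a_2$ be the orders at $P$ of the pullbacks of lines, and put $w_P=a_1+a_2-3\geq0$. By the Pl\"ucker formula, $\sum w_P\leq3(2g_L-2)+3h$. Let $P\notin\Sigma$. If one term of $m_P$ is non-zero, then $w_P\geq m_P-2$ and $m_P\geq r$. If two are, then $w_P\geq m_P-3$ and $m_P\geq2r$. In all cases $w_P\geq(1-2/r)m_P$. For $P\in\Sigma$, the largest term of $m_P$ is at most $a_2\leq w_P+2$, and the others add up to at most $(r-1)(\ord_Pb)_+$. Summing over $P$ gives \eqref{flex}.

If $1,\nu,b$ are dependent, the roots are affine functions of a single function of degree at most $h$. Let $w_P+1$ be its ramification index at $P$. For $P\notin\Sigma$ we have $w_P\geq(1-1/r)m_P/2$, while $\sum_{P\in\Sigma}m_P\leq rh$. So \eqref{flex} follows from Riemann--Hurwitz.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
If two roots are $p$-th powers in $L$, then so are $\nu$ and $b$. Since $L/K$ is separable, $\nu$, $a$ and the $x_i$ are then $p$-th powers in $K$. We take $p$-th roots of all the equations, which fixes the constants in $\FF_p$. After finitely many steps, at most one root is a $p$-th power. It is enough to prove the theorem in this situation.

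Let $r\geq3$. The degree of a root is at most the sum of the degrees of any two others. So some root with $d\alpha_j\neq0$ has degree at least $h/(r+1)$. Item (2) follows from \eqref{height} and Lemma \ref{RH}.

Let $r=2$. If $L\neq K$, the roots are conjugate, so neither is a $p$-th power. If $L=K$, replace each non-constant root by its $p$-th root as often as possible. The products $(n-\alpha_0)(n-\alpha_1)$ remain squares, because $n-\gamma^p=(n-\gamma)^p$ and $p$ is odd. If the two roots become equal, the original ones were $-f$ and $-f^{p^s}$ with $s\geq1$, which is the conclusion of Item (1).

In the remaining cases we have a non-trivial pair whose root of largest degree has non-zero differential. Then \eqref{height} gives $h\geq2^{M/2-16}$, and \eqref{eqRH} gives $4(g-1)\geq(M/4-6)h$. Hence $g>(M-24)2^{M/2-20}$, contrary to the hypothesis.
\end{proof}

\begin{thebibliography}{99}

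\bibitem{AHW} T. T. H. An, H.-L. Huang and J. T.-Y. Wang, \emph{Generalized B\"uchi's problem for algebraic functions and meromorphic functions}, Math. Z. 273 (2013).

\bibitem{BPR} M. Baker, S. Payne and J. Rabinoff, \emph{On the structure of non-archimedean analytic curves}, Contemp. Math. 605 (2013); arXiv:1404.0279.

\bibitem{BM} W. D. Brownawell and D. W. Masser, \emph{Vanishing sums in function fields}, Math. Proc. Cambridge Philos. Soc. 100 (1986).

\bibitem{Lipshitz} L. Lipshitz, \emph{Quadratic forms, the five square problem, and diophantine equations}, in The collected works of J. Richard B\"uchi, Springer, 1990.

\bibitem{LP} R. Lyons and Y. Peres, \emph{Probability on trees and networks}, Cambridge University Press, 2016.

\bibitem{Pasten} H. Pasten, \emph{An extension of B\"uchi's problem for polynomial rings in zero characteristic}, Proc. Amer. Math. Soc. 138 (2010).

\bibitem{Pasten2} H. Pasten, \emph{Representation of powers by polynomials over function fields and a problem of Logic}, arXiv:1107.4019.

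\bibitem{PW} H. Pasten and J. T.-Y. Wang, \emph{Extensions of B\"uchi's higher powers problem to positive characteristic}, Int. Math. Res. Not. (2015).

\bibitem{Radha} J. Radhakrishnan, \emph{An entropy proof of Bregman's theorem}, J. Combin. Theory Ser. A 77 (1997).

\bibitem{SV} A. Shlapentokh and X. Vidaux, \emph{The analogue of B\"uchi's problem for function fields}, J. Algebra 330 (2011); arXiv:1004.0731.

\bibitem{Vojta} P. Vojta, \emph{Diagonal quadratic forms and Hilbert's tenth problem}, Contemp. Math. 270 (2000).

\bibitem{Wang} J. T.-Y. Wang, \emph{Hensley's problem for function fields}, Int. J. Number Theory 8 (2012).

\end{thebibliography}

\end{document}
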